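\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{prop}[thm]{Proposition}
    \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
    \newtheorem{defn}[thm]{Definition}
    \newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\pl{\partial}
\newcommand\dt{\delta}
\newcommand\ep{\epsilon}
\newcommand\gm{\gamma}
\newcommand\ld{\lambda}
\newcommand\Om{\Omega}
\newcommand\CU{\mathcal{U}}
\newcommand\CP{\mathcal{P}}
\newcommand\CO{\mathcal{O}}
\newcommand\CD{\mathcal{D}}
\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\bfn{\mathbf{n}}
\newcommand\bfy{\mathbf{y}}
\newcommand\bfM{\mathbf{M}}
\newcommand\sK{\mathsf{K}}
\newcommand\mass{\mathfrak{m}}
\newcommand\dd{{\mathrm d}}
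\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Classification of Infinite-Time Singularities]{Classification of Infinite-Time Singularities for Circle-Invariant Lagrangian Mean Curvature Flow in Gibbons--Hawking Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53E10, Secondary 53C26, 53C38}

\begin{abstract}
We classify the infinite-time singularities of the mean curvature flow of circle-invariant Lagrangian \(2\)-spheres in Gibbons--Hawking spaces.  The flow approaches a chain of special Lagrangian spheres either in a slow mode of size \(e^{-\sqrt{2\mu t}}\), where \(\mu\) is an eigenvalue of a Jacobi matrix, or in a fast mode of size \(t^{-\beta}e^{-\nu t}\), where \(\nu\) is a Laplace eigenvalue of one of the spheres.  For a non-resonant chain we obtain the complete list of curvature blow-up rates, show that each of them occurs, and show that the mean curvature always tends to zero.  For the flows studied by Lee and Tsai, we remove the concavity and smallness assumptions.  We also replace their bounds on \(\log\max|A|\) by exact asymptotics for \(\max|A|\) and \(\max|H|\), with explicit constants that do not depend on the initial sphere.
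\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Thomas--Yau \cite{TY} and Joyce \cite{Joyce} predict that mean curvature flow breaks a graded Lagrangian in a Calabi--Yau manifold into special Lagrangian pieces.  When neighboring pieces have the same phase, the breaking may take infinitely long.

Lotay and Oliveira \cite{LO1,LO2} developed this picture for circle-invariant Lagrangians in Gibbons--Hawking spaces.  A circle-invariant Lagrangian sphere projects to a plane curve joining two poles of a harmonic function \(\phi\), and its flow is a weighted curve shortening flow.  Let \(J\) be the segment between the two endpoints.  If \(J\) contains \(n\geq3\) poles, then its pre-image is an \(A_{n-1}\)-chain \(S_1\cup\cdots\cup S_{n-1}\) of special Lagrangian spheres with a common phase.

Lee and Tsai \cite{LT} studied curves that are concave and \(C^2\)-close to \(J\).  Using a family of barriers, they proved that the flow is immortal, that \(H\to0\) uniformly, and that \(t^{-\frac12}\log\max|A|\) eventually lies between two positive constants.  In ALE and ALF spaces whose poles all lie on \(J\), they showed that this quotient tends to \(\sqrt{\mu_1/2}\).  Here \(\mu_1<\cdots<\mu_{n-2}\) are the eigenvalues of a Jacobi matrix \(\sK\) determined by the distances between the poles.

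Our first theorem needs neither concavity nor closeness, and it determines \(\max|A|\) itself.

\begin{thm} \label{thm:intro-one-sided}
    Let \(L\) be an almost calibrated, circle-invariant Lagrangian sphere in a Gibbons--Hawking space, such that \(J\) contains \(n\geq3\) poles.  Suppose that the quotient curve lies in one of the two closed half-planes bounded by the line through \(J\).  Suppose also that its convex hull lies in the base and contains no poles other than those on \(J\).  Then the flow of \(L\) is smooth for all time and converges to the chain, and
    \[ \max|A(\,\cdot\,,t)| \sim c_A\,e^{\sqrt{\mu_1t/2}} ~,\qquad \max|H(\,\cdot\,,t)| \sim c_H\,t^{-\frac12}e^{-\sqrt{\mu_1t/2}} ~. \]
    The constants \(c_A,c_H>0\) are explicit and depend only on the ambient space and on \(J\).
\end{thm}

These flows turn out to be the first member of an infinite list.  Let \(\Sigma\) be the set of nonzero eigenvalues of the Laplacians of \(S_1,\ldots,S_{n-1}\) on circle-invariant functions.

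\begin{thm} \label{thm:intro-classification}
    Let \(\{L_t\}_{t\geq0}\) be any immortal flow of circle-invariant Lagrangian spheres that stays in a compact set and has unbounded second fundamental form.  Then \(n\geq3\), the quotient curve is eventually the graph of a function \(u(\,\cdot\,,t)\) on \(J\), and a Lawlor neck forms at each of the \(n-2\) double points of the chain.  Moreover, exactly one of the following holds, uniformly on \(J\).
    \begin{itemize}
        \item \emph{Slow mode.}  For some \(k\), \(e^{\sqrt{2\mu_kt}}\,u\) converges, up to sign, to a nonzero piecewise linear function that is explicit and independent of the flow.
        \item \emph{Fast mode.}  For some \(\nu\in\Sigma\) and some \(\beta\geq0\) in a finite set determined by \(\nu\), \(t^{\beta}e^{\nu t}\,u\) converges to a nonzero eigenfunction.
    \end{itemize}
\end{thm}

The compactness assumption is automatic in ALE and ALF spaces.  Call the chain \emph{non-resonant} if no eigenvector of \(\sK\) has a zero entry and no two of the spheres share an eigenvalue in \(\Sigma\).  Almost every ALE or ALF space with collinear poles has this property (Lemma~\ref{lem:generic}).

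\begin{thm} \label{thm:intro-rates}
    If the chain in Theorem~\ref{thm:intro-classification} is non-resonant, then \(H\to0\) uniformly, and for some \(c>0\)
    \[ \max|A| \sim c\,e^{\sqrt{\mu_kt/2}} \quad(1\leq k\leq n-2) \qquad\text{or}\qquad \max|A| \sim c\,t^{\sigma(\nu)}e^{\nu t/2} \quad(\nu\in\Sigma) ~, \]
    where \(\sigma(\nu)>0\) is explicit.  Every \(k\) and every \(\nu\) is realized by a flow of embedded spheres.
\end{thm}

In particular, the second fundamental form can grow exponentially, with arbitrarily large exponent, while the mean curvature tends to zero.  All constants are given in Theorem~\ref{thm:main}.  Only Theorem~\ref{thm:intro-rates} assumes non-resonance.  For a resonant mode we determine the profile of \(u\), but in general we obtain only a lower bound for \(\max|A|\); see Remark~\ref{rmk:resonant}.

Infinite-time singularities with a polynomial rate were constructed in complex dimension at least three by Su, Tsai and Wood \cite{STW}, and Stolarski and Su \cite{SS} showed that their mean curvature is bounded.  For finite-time singularities in the symmetric setting, see \cite{LO2} and Lambert--Wood \cite{LW}.  At nondegenerate finite-time neck pinches of surfaces the mean curvature is unbounded \cite{LO3}.  A growth law of type \(e^{\sqrt t}\) was also proved by Kavallaris and Souplet \cite{KS} for the critical Keller--Segel system in a disk.

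Instead of a barrier family, we write the equation as a conservation law and follow its moments.  The matrix \(\sK\) and the logarithmic weight of a neck come from \cite{LT}.  A reduction to an ODE for the heights at the punctures was proposed, for a related equation, by Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}.  Super-exponential decay is excluded by a nonlinear version of the frequency argument of Agmon and Nirenberg \cite{AN}.  The selection of a dominant mode is in the spirit of Merle--Zaag \cite{MZ}, and the degree argument for the higher modes is in the spirit of Vel\'azquez \cite{Vel}.

Section~\ref{sec:GH} sets up the geometry and the two spectra.  Section~\ref{sec:LMCF} reduces an immortal flow to a graph and expresses its curvature by the heights of the necks.  The frequency and the moments are introduced in Section~\ref{sec:frequency}, and are used in Section~\ref{sec:asymptotic} to find the asymptotics.  Section~\ref{sec:main} contains the precise statements and completes the proofs.

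{\it Conventions}.  The letters \(c,C\) denote positive constants that may change from line to line.  A prime denotes \(\pl_x\), and a dot or a subscript \(t\) denotes \(\pl_t\).  We write \(f\sim g\) if \(f/g\to1\) as \(t\to\infty\), and \(f\asymp g\) if \(c\leq f/g\leq C\).  Integrals without a domain are taken over \(J\) with respect to \(\dd x\).

\section{The Gibbons--Hawking Ansatz} \label{sec:GH}

\subsection{The Hyperk\"ahler Structure}

Let \(\CU\) be a Gibbons--Hawking space over an open set \(\Om\subset\BR^3\), not necessarily complete; see \cite[Section~2]{LO1}.  It carries a circle action with quotient map \(\pr:\CU\to\Om\).  Its potential \(\phi>0\) is harmonic away from a discrete set of \emph{poles}, over which lie the fixed points.  Near a pole \(a\), the function \(\phi-\frac{1}{2|\,\cdot\,-a|}\) is smooth, and \(\pr\) is the Hopf map \(\BC^2\to\BR^3\) in suitable coordinates.  Away from the fixed points, the metric and the K\"ahler form are
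\[ \phi^{-1}\mathfrak{a}^2 + \phi\,(\dd x^2+\dd y^2+\dd z^2) \qquad\text{and}\qquad \mathfrak{a}\wedge\dd z+\phi\,\dd x\wedge\dd y ~, \]
where \(\mathfrak{a}\) is a connection form with \(\dd\mathfrak{a}=*\dd\phi\).

\subsection{Circle-Invariant Lagrangian Submanifolds}

A \emph{circle-invariant Lagrangian sphere} \(L\) is a smooth equivariant Lagrangian immersion of \(S^2\), on which the circle acts by rotations.  It projects to a curve \(\gm\) in a horizontal plane, which we take to be \(z=0\).  The curve begins and ends at poles and meets no pole in between.  Conversely, a graph joining two poles, smooth up to its endpoints and avoiding the other poles, lifts to a smooth embedded sphere.

Let \(s\), \(\bfn\), \(\theta\) and \(\kappa=\theta_s\) be the Euclidean arc-length, unit normal, tangent angle and curvature of \(\gm\).  By \cite{LO1}, \(\theta\) is the Lagrangian angle, the area measure is \(2\pi\,\dd s\), and
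\begin{align} \label{eqn:H}
    |H| = |\nabla\theta| = \phi^{-\frac12}|\kappa| ~.
\end{align}
The sphere is \emph{almost calibrated} if the oscillation of \(\theta\) is less than \(\pi\).

\begin{lem} \label{lem:A}
    Let \(Q=\phi^{-\frac32}\bigl(\dd\phi(\bfn)^2+\dd\phi(\pl_z)^2\bigr)^{\frac12}\).  Then \(\bigl||A|-Q\bigr|\leq|H|\).  Near a pole \(a\) in the plane, with \(r=|\gm-a|\),
    \begin{align} \label{eqn:Q}
        Q = \sqrt2\,r^{-\frac32}\,|(\gm-a)\cdot\bfn| + O(r^{\frac12}) ~.
    \end{align}
    In particular, near an endpoint of a graph, \(Q\) is bounded in terms of the \(C^2\)-norm of the graph.
\end{lem}

\begin{proof}
Let \(e_0,e_1\) be the unit vectors along the orbit and along \(\gm\).  By the structure equations in \cite[Section~2.3]{LO1}, both \(A(e_0,e_0)\) and \(A(e_0,e_1)\) have norm \(Q/2\).  Since \(A(e_1,e_1)=H-A(e_0,e_0)\), the first assertion follows.  For \eqref{eqn:Q}, insert \(\phi=\frac1{2r}+\text{smooth}\).  At an endpoint, \((\gm-a)\cdot\bfn=O(r^2)\) by Taylor's theorem.
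\end{proof}

\subsection{The Two Spectra of a Chain}

Let \(J=[a_1,a_n]\subset\Om\) be a segment of the \(x\)-axis, and let \(a_1<\cdots<a_n\) be all the poles on it, with \(n\geq3\).  Let \(p_i\) be the fixed point over \(a_i\).  We call \(a_2,\ldots,a_{n-1}\) the \emph{nodes}; sums and extrema over \(i\) run over the nodes.  Put
\[ J_j=[a_j,a_{j+1}] ~,\quad l_j=a_{j+1}-a_j ~,\quad S_j=\pr^{-1}(J_j) ~,\quad d(x)=\min_{1\leq j\leq n}|x-a_j| ~. \]
Write \(\phi(x,y)=\phi(x,y,0)\) and \(\phi_0(x)=\phi(x,0)\), so that \(\phi_0\asymp1/d\).  Let \(\ip{f}{g}=\int\phi_0fg\), with norm \(\|\cdot\|\).  For \(g\in H^1_0(J)\) define the finite part
\[ \FP(g) = \lim_{\rho\to0}\Bigl(\int_{\{d>\rho\}}\phi_0\,g\,\dd x+\log\rho\,\sum_ig(a_i)\Bigr) ~. \]
It satisfies \(|\FP(g)|\leq C\|g'\|_{L^2}\).

Let \(\CP\) be the space of continuous functions on \(J\) that vanish at \(a_1,a_n\) and are affine on each \(J_j\).  It has the basis \(h_2,\ldots,h_{n-1}\) with \(h_i(a_j)=\dt_{ij}\).  For a function \(g\), let \(\bar g\) be the function that is affine on each \(J_j\) and agrees with \(g\) at the poles.  The Jacobi matrix of \cite{LT} is \(\sK_{ij}=\int h_i'h_j'\); that is, with \(y_1=y_n=0\),
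\[ (\sK\bfy)_i = \frac{y_i-y_{i-1}}{l_{i-1}}+\frac{y_i-y_{i+1}}{l_i} ~. \]
Its eigenvalues \(0<\mu_1<\cdots<\mu_{n-2}\) are simple.

\begin{defn}
    Let \(w_k\in\CP\) be a function whose values at the nodes form a unit eigenvector of \(\sK\) for \(\mu_k\).  By the Perron--Frobenius theorem we may take \(w_1>0\) at every node.  With \(0\log0=0\), set
    \begin{align} \label{eqn:Gamma}
        \Gamma_k = 2\exp\Bigl(\FP(w_k^2)-\sum_iw_k(a_i)^2\log|w_k(a_i)|\Bigr) ~.
    \end{align}
\end{defn}

The second spectrum comes from the Dirichlet problems \(-\psi''=\ld\phi_0\psi\) on the intervals \(J_j\).  Extend their eigenfunctions by zero, and list them all as \(\psi_m\), with \(\|\psi_m\|=1\) and eigenvalues \(\ld_m\).

\begin{lem} \label{lem:spectrum}
    The set of all \(\ld_m\) is \(\Sigma\), and the following hold.
    \begin{enumerate}
        \item[(i)] If \(g\in H^1_0(J)\) vanishes at the nodes, then \(\|g\|^2=\sum\ip{g}{\psi_m}^2\) and \(\int(g')^2=\sum\ld_m\ip{g}{\psi_m}^2\).
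        \item[(ii)] We have \(|\psi_m'|\leq C\ld_m\).  For \(\Lambda\geq2\), at most \(C\Lambda\) of the \(\ld_m\) are below \(\Lambda\), and \(\sum_{\ld_m\leq\Lambda}\ld_m^{-2}\psi_m'(x)^2\leq C\log\Lambda\).
        \item[(iii)] If \(0\neq\chi\in H^1(J_j)\) solves \(-\chi''=\ld\phi_0\chi\) and vanishes at an endpoint, then \(\chi'\) is continuous and nonzero there.  In particular, each interval has simple spectrum.
    \end{enumerate}
\end{lem}

\begin{proof}
The area measure of \(S_j\) is \(2\pi\,\dd x\), and its Laplacian acts on invariant functions by \(f\mapsto(\phi_0^{-1}f')'\).  Hence the functions \(\ld_m^{-1/2}\psi_m'\) on \(J_j\) are the nonconstant invariant eigenfunctions of \(S_j\).  They form an orthonormal basis of the functions of mean zero in \(L^2(J_j)\), which gives (i).  The heat kernel bound on a closed surface gives \(\sum_{\ld_m\leq\Lambda}\ld_m^{-1}\psi_m'(x)^2\leq C\Lambda\).  Then (ii) follows by integration and by dyadic summation.

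In (iii), say \(\chi(a_j)=0\).  Then \(|\chi|\leq Cd^{1/2}\) near \(a_j\), so \(\chi''\) is integrable there.  If \(\chi'(a_j)=0\), then \(|\chi'(x)|\leq C\int_{a_j}^x\sup_{[a_j,s]}|\chi'|\,\dd s\), and Gronwall's inequality gives \(\chi=0\).
\end{proof}

Write \([\psi']_i=\psi'(a_i^+)-\psi'(a_i^-)\).  If \(\psi_m\) is supported in \(J_j\) and \(g\in H^1(J_j)\), then
\begin{align} \label{eqn:parts}
    \int_{J_j}g'\psi_m'\,\dd x = \ld_m\ip{g}{\psi_m}-g(a_j)\psi_m'(a_j^+)+g(a_{j+1})\psi_m'(a_{j+1}^-) ~.
\end{align}
The left side vanishes for affine \(g\).  In particular,
\begin{align} \label{eqn:affine}
    \ip{g}{\psi_m} = \ld_m^{-1}\sum_ig(a_i)[\psi_m']_i \qquad\text{for }g\in\CP ~.
\end{align}

\begin{defn}
    Let \(V_\nu\) be the span of the \(\psi_m\) with \(\ld_m=\nu\).  Define a symmetric nonnegative operator \(B_\nu\) on \(V_\nu\) by \(\ip{B_\nu\psi}{\chi}=\nu^{-2}\sum_i[\psi']_i[\chi']_i\).
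\end{defn}

Thus the chain is non-resonant if and only if no \(w_k\) vanishes at a node and \(\dim V_\nu=1\) for all \(\nu\in\Sigma\).

\begin{lem} \label{lem:generic}
    Fix \(\mass\geq0\), and let \(\phi=\mass+\sum_{j=1}^n\frac1{2|\,\cdot\,-a_j|}\).  For almost every \((l_1,\ldots,l_{n-1})\), the chain is non-resonant.
\end{lem}

\begin{proof}
By the three-term recursion, \(w_k\) does not vanish at \(a_2\) or \(a_{n-1}\).  If it vanishes at another node \(a_i\), then \(\mu_k\) is an eigenvalue of both blocks obtained from \(\sK\) by deleting the row and column of \(a_i\).  Scaling \(l_1,\ldots,l_{i-1}\) scales the first block and fixes the second.  So the resultant of their characteristic polynomials is a nonzero polynomial in the \(l_j^{-1}\).

Each Dirichlet eigenvalue of \(J_j\) is simple, and hence real-analytic in \((l_1,\ldots,l_{n-1})\).  As \(l_j\to0\) with the other lengths fixed, the eigenvalues of \(J_j\) are at least \(c/l_j\), while each eigenvalue of any other interval stays bounded.  So two eigenvalues of different intervals agree only on a null set.
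\end{proof}

\section{Lagrangian Mean Curvature Flow} \label{sec:LMCF}

\subsection{Immortal Flows Become Graphical}

By \cite[Proposition~4.5]{LO1}, the quotient curves of a flow \(\{L_t\}\) have fixed endpoints and move by \(\pl_t\gm=\phi^{-1}\kappa\bfn\).  The angle satisfies \(\pl_t\theta=\Delta\theta\), so its range shrinks.  By the maximum principle, the curves stay in the convex hull of the initial curve if that hull lies in \(\Om\).

For almost calibrated flows, convergence to a chain is contained in \cite{LO2}.  The following argument needs no assumption on the angle.  It uses the Lagrangian potential, in the manner of Neves \cite{Neves}.

\begin{prop} \label{prop:graphical}
    Let \(\{L_t\}_{t\geq0}\) be a flow of circle-invariant Lagrangian spheres that stays in a compact subset of \(\CU\).  Then the endpoints of the quotient curve are distinct.  For large \(t\), the curve is the graph of a function \(u(\,\cdot\,,t)\) over the segment \(J\) joining them, and \(\sup|u'(\,\cdot\,,t)|\to0\).
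\end{prop}

\begin{proof}
In polar coordinates at a pole, \(\frac1{2r}\dd x\wedge\dd y=\dd(\frac r2\dd\vartheta)\).  Every smooth \(2\)-form on a planar open set is exact.  Hence \(\phi\,\dd x\wedge\dd y\) has a bounded primitive \(\varpi\), smooth away from the poles, near a compact set containing all the curves.

Let \(f\) be the invariant function on \(L_t\) obtained by integrating \(\varpi\) along \(\gm\) from the initial point.  The area is nonincreasing, so \(|f|+|\nabla f|\leq C\).  Since \(\dd\varpi(\pl_t\gm,\gm_s)=-\kappa\), we have
\[ \pl_tf=\varpi(\pl_t\gm)-\theta+\theta_*(t) ~, \]
where \(\theta_*\) is the angle at the initial point.  Also \(|\varpi(\pl_t\gm)|\leq C|H|\).

Let \(\bar\theta(t)\) be the mean of \(\theta\) on \(L_t\).  Since \(\theta\) is bounded, \(|\nabla\theta|=|H|\), and the area form decays at the rate \(|H|^2\),
\[ \frac{\dd}{\dd t}\int_{L_t}f\,(\theta-\bar\theta) = -\int_{L_t}(\theta-\bar\theta)^2+O\Bigl(\int_{L_t}\bigl(|H|+|H|^2\bigr)\Bigr) ~. \]
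As \(\int_0^\infty\!\int_{L_t}|H|^2<\infty\), integration gives \(\int_0^T\!\int_{L_t}(\theta-\bar\theta)^2\leq C(1+\sqrt T)\).  So \(\int_{L_t}(\theta-\bar\theta)^2\to0\) along a sequence of times.

Embed a neighborhood of the compact set isometrically in a Euclidean space.  Huisken's monotonicity formula \cite{Huisken} gives \(\sup_{L_{t+1}}g\leq C\int_{L_t}g\) for every nonnegative subsolution \(g\) of the heat equation along the flow.  Apply this to \((\theta-\text{const})^2\).  The oscillation of \(\theta\), which is nonincreasing, therefore tends to zero.  The proposition follows.
\end{proof}

\subsection{The Evolution Equation and Existence Criterion}

For a graph, the flow reads
\begin{align} \label{eqn:graph}
    \phi(x,u)\,u_t = \frac{u''}{1+(u')^2} ~,
\end{align}
and the slope \(p=u'\) satisfies
\begin{align} \label{eqn:slope}
    p_t = \Bigl(\frac{p'}{\phi\,(1+p^2)}\Bigr)' ~.
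\end{align}
Where the graph stays away from the poles and the slope is bounded, \eqref{eqn:slope} is uniformly parabolic.  There, the De Giorgi--Nash and Schauder estimates \cite{LSU} bound every derivative of \(p\) by \(C\sup|p|\) on smaller cylinders.  We call these the \emph{interior estimates}.  They also hold at the endpoints.

\begin{lem} \label{lem:endpoint}
    Let the origin be a pole.  Let \(u\) be a smooth solution of \eqref{eqn:graph} on \((0,l]\times[-T,0]\) with \(u(0^+,t)=0\) and \(|u'|\leq K\).  Suppose that its graph lies in a compact subset of \(\Om\) containing no other pole.  Then \(u\) is smooth on \([0,l/2]\times[-T/2,0]\), and there every derivative of \(u'\) is bounded by \(C\sup|u'|\).  The constant depends on the order, on \(K,l,T\), and on the compact set.
\end{lem}

\begin{proof}
Regard \(p=u'\) as a radial function of \(X\in\BR^2\), where \(|X|^2=4x\).  Then \eqref{eqn:slope} becomes \(p_t=\operatorname{div}(b\nabla p)\), with
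\[ \frac1b = x\phi\,(1+p^2) = (1+p^2)\Bigl(\frac{1}{2\sqrt{1+m^2}}+x\,\tilde\phi(x,xm)\Bigr) ~,\qquad m=\frac ux=\int_0^1p(\sqrt s\,X,t)\,\dd s ~. \]
Here \(\tilde\phi\) is smooth, and \(b\asymp1\).  A point in \(\BR^2\) has zero capacity, so the bounded function \(p\) is a weak solution across \(X=0\).  By De Giorgi--Nash, \(p\) is H\"older continuous.  The average \(m\), and hence \(b\), is as regular as \(p\) in every parabolic H\"older class.  Iterating the Schauder estimates for this linear equation bounds all derivatives of \(p\) in \((X,t)\) by \(C\sup|p|\).  Finally, a smooth radial function is a smooth function of \(|X|^2\), with corresponding bounds.
\end{proof}

The next statement can also be deduced from the location of finite-time singularities in \cite{LO2,LW}.  We include a direct proof.

\begin{prop} \label{prop:immortal}
    Under the assumptions of Theorem~\ref{thm:intro-one-sided}, the flow is smooth for all time, and the curves stay in the convex hull of the initial curve.
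\end{prop}

\begin{proof}
Rotate the plane so that \(|\theta|<\frac\pi2\) initially.  The curves are then graphs of functions \(u\) with uniformly bounded slope, and they stay in the convex hull.  Let \(J\) be the graph of the affine function \(u_J\).  Then \(g=u-u_J\) solves
\[ \varrho\,g_t=g'' ~,\qquad \varrho=\phi\,(1+(u')^2)\geq c ~. \]
We may assume \(g\geq0\) initially, and this is preserved.

Let \(x_i\) be the abscissa of a node, so that \(g(x_i,0)>0\).  For small \(\rho\), the function \(q=(\rho^2-(x-x_i)^2)^2\) satisfies \(q''\geq-Cq\) and \(g(\,\cdot\,,0)\geq cq\) on \(|x-x_i|\leq\rho\).  By comparison, \(g\geq ce^{-Ct}q\) there, after enlarging \(C\).

If the maximal time were finite, the curves would therefore stay a positive distance from every pole other than their endpoints.  By the interior estimates and Lemma~\ref{lem:endpoint}, \(u''\) would stay bounded.  By \eqref{eqn:H} and Lemma~\ref{lem:A}, so would \(|A|\), which is impossible.
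\end{proof}

\subsection{The Curvature of the Necks}

From now on, \(J\) lies on the \(x\)-axis.  In the situation of Proposition~\ref{prop:graphical}, if \(J\) contains only two poles, then the estimates above give smooth convergence.  We therefore assume \(n\geq3\), and set
\[ \ep(t)=\sup_J|u'(\,\cdot\,,t)| ~,\qquad y_i(t)=u(a_i,t) ~,\qquad \bfy=(y_2,\ldots,y_{n-1}) ~. \]
With \(\Phi(x,y)=\int_0^y\phi(x,s)\,\dd s\), equation \eqref{eqn:graph} is the conservation law \(\pl_t\Phi(x,u)=(\arctan u')'\).  For a Lipschitz function \(\chi\) vanishing at \(a_1\) and \(a_n\), the \emph{moment} \(M_\chi=\int\Phi(x,u)\,\chi\) thus satisfies
\begin{align} \label{eqn:moment}
    \dot M_\chi = -\int\chi'\arctan u' ~.
\end{align}

\begin{prop} \label{prop:necks}
    Let \(\{L_t\}\) be as in Proposition~\ref{prop:graphical}, and let \(r\) be the distance from \((x,u(x,t))\) to the nearest node.  For large \(t\),
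    \begin{align} \label{eqn:scaled}
        r|u''|+|u_t|+r|u_t'|+r^{\frac12}|H| \leq C\ep(t-1) ~.
    \end{align}
    Moreover,
    \begin{align} \label{eqn:A-neck}
        \max|A(\,\cdot\,,t)| \sim \Bigl(\frac{2}{\min_i|y_i(t)|}\Bigr)^{\frac12} ~.
    \end{align}
    For each node \(a_i\), the dilation of \(L_t\) by \(|y_i|^{-\frac12}\) at \(p_i\) converges locally smoothly to a Lawlor neck.
\end{prop}

\begin{proof}
Where \(r\) is bounded below, \eqref{eqn:scaled} follows from the interior estimates and Lemma~\ref{lem:endpoint}.  So let \(r\) be small at \((x_0,t_0)\), and write \(\ep=\ep(t_0-1)\).

We claim that \(|u(x_0,t)-u(x_0,t_0)|<r/8\) for \(t_0-r\leq t\leq t_0\).  Otherwise equality holds at some such \(t\).  Then, for \(|x-x_0|\leq r/4\), the difference \(u(x,t)-u(x,t_0)\) has one sign and has size at least \(r/16\).  Also \(\phi\geq c/r\) between the two graphs there.  If \(\chi\) is the tent function of height one on this interval, then \(|M_\chi(t)-M_\chi(t_0)|\geq cr\).  But \eqref{eqn:moment} bounds this difference by \(2\ep r\), a contradiction for large \(t_0\).

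So the graph stays at a distance comparable to \(r\) from the node on \(\{|x-x_0|\leq r/4,\ t_0-r\leq t\leq t_0\}\).  After dividing \(x\), \(u\) and \(t\) by \(r\), the equation is uniformly parabolic with uniformly smooth coefficients.  The interior estimates and \eqref{eqn:H} give \eqref{eqn:scaled}.

Near \(a_i\) we have \(r\geq|y_i|/\sqrt{1+\ep^2}\).  By \eqref{eqn:Q}, \(Q\leq\sqrt{2/r}+C\), and \(Q\sim\sqrt{2/|y_i|}\) at \(x=a_i\).  Away from the nodes \(Q\) is bounded, and \(|H|=o(r^{-1/2})\) everywhere.  Lemma~\ref{lem:A} now gives \eqref{eqn:A-neck}.

The dilation of \(\CU\) by \(|y_i|^{-1/2}\) dilates the base by \(|y_i|^{-1}\).  The dilated curves converge locally smoothly to a line \(y=\pm1\), and the dilated spaces converge to flat \(\BC^2\).  The pre-image of this line under the Hopf map is a Lawlor neck.
\end{proof}

\section{The Frequency Function} \label{sec:frequency}

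\subsection{Generalized Solutions}

To construct the higher modes we will use graphs that may cross the nodes at early times.  We therefore work in a slightly larger class of solutions.

Fix a small \(\ep_0>0\).  For small \(\dt\geq0\), let \(\phi^\dt(x,y)=\phi(x,y,\dt)\).  Near \(J\), uniformly in \(\dt\),
\begin{align} \label{eqn:phi-bounds}
    c\leq\phi^\dt\leq C/d ~,\qquad |y|\,\phi^\dt\leq C ~,\qquad y\,\pl_y\phi^\dt\leq C|y| ~.
\end{align}
For \(\dt>0\), consider \eqref{eqn:graph} with \(\phi^\dt\) in place of \(\phi\), with zero boundary values, and with Lipschitz initial data of slope at most \(\ep_0\).  This is a uniformly parabolic problem \cite{LSU}.  It has a unique global solution, which is smooth for \(t>0\), is continuous in \(H^1\) up to \(t=0\), and depends continuously on the data.  Its maximal slope \(\ep(t)\) is nonincreasing.  We call it a \emph{classical solution}.  For \(\dt=0\), a classical solution is the function \(u\) of a smooth immortal flow with \(\ep(0)\leq\ep_0\).

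\begin{defn}
    A \emph{generalized solution} is a locally uniform limit on \(J\times[0,\infty)\) of classical solutions with \(\dt\to0\), whose initial data converge in the Lipschitz norm.  We allow \(\dt=0\), so smooth flows are included.  The solution is \emph{nontrivial} if \(u(\,\cdot\,,t)\not\equiv0\) for every \(t\).
\end{defn}

Define, with \(\phi^\dt\) in place of \(\phi\) when \(\dt>0\),
\[ I=\int\Bigl(\int_0^{u}s\,\phi(x,s)\,\dd s\Bigr) ~,\qquad E=\int\Bigl(\int_0^{u'}\arctan s\,\dd s\Bigr) ~,\qquad D=\int u'\arctan u' ~. \]
Both \(2E\) and \(D\) equal \((1+O(\ep^2))\int(u')^2\).  For classical solutions,
\begin{align} \label{eqn:energy}
    \dot I=\int\phi\,uu_t=-D ~,\qquad \dot E=-\int\phi\,u_t^2 ~.
\end{align}

Classical solutions are uniformly Lipschitz in \(x\), and \(\iint u_t^2\leq C\) by \eqref{eqn:energy}.  They are therefore equicontinuous.  By the interior estimates, a locally uniform limit is a smooth limit for \(t>0\) wherever the limiting graph avoids the poles.  By dominated convergence, \(I\), \(E\), \(D\) and \(M_\chi\) converge at every time.  In particular, \(\dot I=-D\) and \eqref{eqn:moment} hold for generalized solutions.

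\begin{lem} \label{lem:basic}
    Every generalized solution satisfies \(\ep(t)\leq\ep(0)\), and
    \begin{align}
        \ep(t+s)^2 &\leq Cs^{-1}E(t) \qquad\text{for }0<s\leq1 ~, \label{eqn:nash} \\
        E(t) &\leq e^{-c(t-t_0)}E(t_0)+C\int_{t_0}^te^{-c(t-s)}|\bfy(s)|^2\,\dd s \qquad\text{for }t\geq t_0 ~. \label{eqn:E-decay}
    \end{align}
\end{lem}

\begin{proof}
It suffices to prove these for classical solutions, uniformly in \(\dt\).  The Dirichlet integral of an invariant function \(g\) on \(S_j\) is comparable to \(\int_{J_j}d\,(g')^2\).  The Poincar\'e and Nash inequalities on these surfaces give
\[ \int_{J_j}(g-\text{mean})^2\leq C\int_{J_j}d\,(g')^2 ~,\qquad \|g\|_{L^2}^4\leq C\|g\|_{L^1}^2\int\bigl(d\,(g')^2+g^2\bigr) ~. \]
In \eqref{eqn:slope}, the diffusion coefficient is at least \(c\,d\), and the flux \(u_t\) vanishes at \(a_1\) and \(a_n\).  Hence, for \(q\geq2\),
\[ \frac{\dd}{\dd t}\int|p|^q\leq-c\int d\,\bigl((|p|^{q/2})'\bigr)^2 ~. \]
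Nash's iteration \cite{Nash} in dimension two gives \eqref{eqn:nash}.  Next,
\[ -\dot E\geq c\int d\,(p')^2\geq c\int\bigl((u-\bar u)'\bigr)^2\geq cE-C|\bfy|^2 ~, \]
which gives \eqref{eqn:E-decay}.
\end{proof}

\subsection{Almost Monotonicity}

The \emph{frequency} is \(N=E/I\).

\begin{thm} \label{thm:frequency}
    For every generalized solution, \(I\to0\) and \(\ep\to0\).  If \(t<t'\) and \(I(t')>0\), then
    \begin{align} \label{eqn:monotone}
        \frac1{N(t')}\geq\frac1{N(t)}-C\,I(t)^{\frac16} ~.
    \end{align}
    If the solution is nontrivial, then \(N\) has a finite limit \(\nu\geq0\), \(\dot I/I\to-2\nu\), and \(\ep^2\leq CI\) for large \(t\).
\end{thm}

\begin{proof}
Consider first a classical solution.  By \eqref{eqn:phi-bounds}, \(\phi(x,s)\geq(1-C\ep)\,\phi(x,u)\) for \(s\) between \(0\) and \(u\).  Hence \(2I\geq(1-C\ep)\int\phi u^2\).  By \eqref{eqn:energy} and the Cauchy--Schwarz inequality, \(D^2\leq-\dot E\int\phi u^2\).  Therefore
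\begin{align} \label{eqn:freq-derivative}
    \frac{\dd}{\dd t}\frac1N = -\frac DE-\frac{I\dot E}{E^2} \geq -\frac DE+\frac{D^2}{E^2}\,\frac{I}{\int\phi u^2} \geq -C\ep ~.
\end{align}

To integrate the right side, note that the integrand of \(I\) is at most \(C\min\{|u|,u^2/d\}\leq C|u|^{3/2}d^{-1/2}\).  So \(I\leq CE^{3/4}\), and \(\dot I\leq-cI^{4/3}\).  It follows that \(I\to0\) and
\[ \int_t^\infty I(s)^{\frac12}\,\dd s\leq CI(t)^{\frac16} ~. \]
Since \(E\) is nonincreasing, \(sE(t+s)\leq CI(t)\).  By \eqref{eqn:nash}, \(\ep(t+2s)\leq CI(t)^{1/2}/s\) for \(0<s\leq1\).  Thus \(\ep\to0\), and
\[ \int_t^\infty\ep\,\dd s \leq C\int_0^1\min\Bigl\{1,\frac{I(t)^{\frac12}}{s}\Bigr\}\dd s+C\int_t^\infty I^{\frac12}\,\dd s \leq CI(t)^{\frac16} ~. \]
With \eqref{eqn:freq-derivative}, this proves \eqref{eqn:monotone}.  All the bounds are uniform, so they pass to generalized solutions.

If the solution is nontrivial, \eqref{eqn:monotone} shows that \(1/N\) has a limit in \([0,\infty]\).  Suppose that the limit is zero.  Letting \(t'\to\infty\) gives \(N\geq cI^{-1/6}\), and so \(\dot I\leq-NI\leq-cI^{5/6}\).  Then \(I\) vanishes in finite time, a contradiction.  Hence \(N\to\nu<\infty\), and \(\dot I/I=-D/I\to-2\nu\).  Finally, \(\ep(t)^2\leq CE(t-1)\leq CI(t-1)\leq CI(t)\).
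\end{proof}

\subsection{Expansion of the Moments}

Up to a superlinear error, the only nonlinearity in a moment is a logarithm at each node.

\begin{lem} \label{lem:expansion}
    Let \(u,\chi\) be Lipschitz functions on \(J\) that vanish at \(a_1,a_n\).  Suppose \(|u'|\leq\ep\leq\ep_0\), and let \(y_i=u(a_i)\).  Then
    \begin{align}
        M_\chi &= \sum_i\chi(a_i)\,y_i\Bigl(1+\log\frac2{|y_i|}\Bigr)+\FP(u\chi)+O\bigl(\ep^{\frac32}\sup|\chi'|\bigr) ~, \label{eqn:M-expansion} \\
        2I &= |\bfy|^2\log\frac1{|\bfy|}+\|u-\bar u\|^2+O\bigl(|\bfy|\sqrt E+\ep^{\frac52}\bigr) ~. \label{eqn:I-expansion}
    \end{align}
\end{lem}

\begin{proof}
Assume \(|\chi'|\leq1\), and let \(\rho=\ep^{1/2}\).  We have \(|\Phi(x,u)-\phi_0u|\leq C(\ep^2+\ep^3d^{-3})\), whose integral over \(\{d>\rho\}\) is \(O(\ep^2)\).  Within distance \(\rho\) of \(a_1\) or \(a_n\), both \(\Phi(x,u)\) and \(\phi_0u\) are \(O(\ep)\).  Within distance \(\rho\) of a node \(a_i\), we have \(|u-y_i|\leq\ep|x-a_i|\), and so
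\[ \Phi(x,u)\,\chi = \frac{\chi(a_i)}2\arsinh\frac{y_i}{|x-a_i|}+O(\ep) ~. \]
Moreover,
\[ \int_0^\rho\arsinh\frac{y_i}s\,\dd s = \rho\arsinh\frac{y_i}\rho+y_i\arsinh\frac\rho{|y_i|} = y_i\Bigl(1+\log\frac{2\rho}{|y_i|}\Bigr)+O(\ep^2) ~. \]
Since \(\FP(u\chi)=\int_{\{d>\rho\}}\phi_0u\chi+\log\rho\sum_i\chi(a_i)y_i+O(\ep\rho)\), we obtain \eqref{eqn:M-expansion}.

The integrand of \(I\) equals \(u\,\Phi(x,u)-\int_0^1u\,\Phi(x,su)\,\dd s\).  Applying \eqref{eqn:M-expansion} to \(su\), with \(\chi=u\), gives
\[ 2I=\sum_iy_i^2\log\frac1{|y_i|}+\FP(u^2)+O\bigl(|\bfy|^2+\ep^{\frac52}\bigr) ~. \]
The sum is \(|\bfy|^2\log\frac1{|\bfy|}+O(|\bfy|^2)\).  Also \(\FP(u^2)-\|u-\bar u\|^2=\FP(\bar u(2u-\bar u))=O(|\bfy|\sqrt E)\), and \(|\bfy|\leq C\sqrt E\).  This proves \eqref{eqn:I-expansion}.
\end{proof}

Let \(\bfM=(M_{h_2},\ldots,M_{h_{n-1}})\) and \(M_m=M_{\psi_m}\).  Combining \eqref{eqn:moment}, \eqref{eqn:M-expansion}, \eqref{eqn:parts} and Lemma~\ref{lem:spectrum}(ii), we obtain the system that drives the rest of the paper:
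\begin{align}
    \dot\bfM &= -\sK\bfy+O(\ep^3) ~, & \bfM &= \bfy\log\tfrac1\ep+O(\ep) ~, \label{eqn:slow-ODE} \\
    \dot M_m &= -\ld_mM_m+\sum_iy_i[\psi_m']_i+O(\ld_m^2\ep^{\frac32}) ~, & M_m &= \ip{u}{\psi_m}+O(\ld_m\ep^{\frac32}) ~. \label{eqn:fast-ODE}
\end{align}
In \eqref{eqn:slow-ODE} we used \(|y_i\log(\ep/|y_i|)|\leq C\ep\).  All constants are independent of \(m\).

\section{Asymptotic Analysis} \label{sec:asymptotic}

Throughout this section, \(u\) is a nontrivial generalized solution and \(\nu=\lim N\).

\subsection{The Slow Modes}

\begin{lem} \label{lem:slow}
    There are constants \(\eta,C>0\), independent of \(u\), with the following property.  If \(N\leq\eta\) and \(\ep^{5/2}\leq\eta I\) on \([t_0,\infty)\), then \(\bfy\neq0\) there, and for \(t_0\leq s\leq t\),
    \[ C^{-1}|\bfy(t)|\leq|\bfy(s)|\leq Ce^{3\eta(t-s)}|\bfy(t)| ~,\qquad E(t)\leq C\Bigl(1+\frac{E(t_0)}{|\bfy(t_0)|^2}\Bigr)|\bfy(t)|^2 ~. \]
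\end{lem}

\begin{proof}
Since \(\|u-\bar u\|^2\leq CE\), \eqref{eqn:I-expansion} gives \(|\bfy|^2\log\frac1{|\bfy|}=(2+O(\eta))I\).  Hence \(|\bfy|^2\asymp I/\log\frac1I\).  As \(0\leq-\dot I\leq3\eta I\), the first assertion follows.  Inserting it in \eqref{eqn:E-decay} gives the second, for \(\eta\) small.
\end{proof}

In the situation of the lemma, \eqref{eqn:nash} gives \(\ep\leq C|\bfy|\) for \(t\geq t_0+1\).  Put \(\ell=\log\frac1{|\bfy|}\).  Whenever \(\ep\leq C|\bfy|\) and \(\ell\) is large, \eqref{eqn:slow-ODE} becomes
\begin{align} \label{eqn:reduced}
    \bfM=\ell\,\bfy+O(|\bfy|) ~,\qquad \ell\,\dot\bfM=-\sK\bfM+O(|\bfM|/\ell) ~.
\end{align}
Let \(X_j\) be the norm of the projection of \(\bfM\) to the first \(j\) eigenspaces of \(\sK\), and \(Y_j\) the norm of its projection to the others.  Where both are nonzero,
\begin{align} \label{eqn:cone}
    \ell\,\frac{\dd}{\dd t}\log\frac{X_j}{Y_j}\geq\mu_{j+1}-\mu_j-\frac C\ell\Bigl(\frac{X_j}{Y_j}+\frac{Y_j}{X_j}\Bigr) ~.
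\end{align}

\begin{prop} \label{prop:slow}
    If \(\nu=0\), then there is a \(k\) such that \(e^{\sqrt{2\mu_kt}}\,u\to\pm\Gamma_kw_k\) uniformly.  Moreover \(\ep\asymp e^{-\sqrt{2\mu_kt}}\), and \(\bfM/|\bfM|\) tends to an eigenvector of \(\sK\) for \(\mu_k\).
\end{prop}

\begin{proof}
{\it Step 1: the direction of \(\bfy\)}.  By Theorem~\ref{thm:frequency}, Lemma~\ref{lem:slow} applies for large \(t_0\).  Here \(\ell\to\infty\) and \(\ell\leq Ct\), so \(\int^\infty\dd t/\ell=\infty\).  Fix any \(\Lambda>1\).  By \eqref{eqn:cone}, at late times \(\log(X_j/Y_j)\) increases at a rate at least \(c/\ell\) while \(\Lambda^{-1}\leq X_j/Y_j\leq\Lambda\).  Hence each ratio \(X_j/Y_j\) tends to \(0\) or to \(\infty\).

Let \(k\) be the first index for which the limit is \(\infty\), with \(k=n-2\) if there is none.  Then \(\bfM/|\bfM|\) and \(\bfy/|\bfy|\) converge to the vector of nodal values of \(w=\pm w_k\).  Put \(\alpha=\sum_iw(a_i)y_i\), so that \(\alpha\sim|\bfy|\).

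{\it Step 2: the profile}.  By \eqref{eqn:reduced}, \(|\dot\bfM|=o(|\bfM|)\).  So \(\bfy(t+s)=\bfy(t)+o(\alpha(t))\) locally uniformly in \(s\).  Fix \(m\).  Duhamel's formula for \eqref{eqn:fast-ODE}, together with \eqref{eqn:affine}, gives
\[ \ip{u}{\psi_m}=\ld_m^{-1}\sum_iy_i[\psi_m']_i+o(\alpha)=\ip{\bar u}{\psi_m}+o(\alpha) ~. \]
The functions \((u-\bar u)/\alpha\) are uniformly Lipschitz and vanish at the poles.  Each of their uniform subsequential limits is orthogonal to every \(\psi_m\), and so is zero.  Hence \(u/\alpha\to w\) uniformly.  With the Lipschitz bound, this also gives \(\FP(uw)/\alpha\to\FP(w^2)\).

{\it Step 3: the amplitude}.  By \eqref{eqn:M-expansion}, \eqref{eqn:Gamma} and \eqref{eqn:slow-ODE},
\[ M_w=\alpha\Bigl(1+\log\frac{\Gamma_k}\alpha+o(1)\Bigr) ~,\qquad \dot M_w=-\mu_k\alpha+O(\alpha^3) ~. \]
Define the \(C^1\) function \(\xi(t)\to\infty\) by \(M_w=\Gamma_ke^{-\xi}(1+\xi)\).  The first relation gives \(\log(\Gamma_k/\alpha)=\xi+o(1/\xi)\), that is, \(\alpha=\Gamma_ke^{-\xi}(1+o(1/\xi))\).  The second then becomes
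\[ \xi\dot\xi=\mu_k+o(1/\xi) ~. \]
It follows first that \(\xi^2\sim2\mu_kt\), and then that \(\xi^2=2\mu_kt+o(\sqrt t)\).  So \(\xi=\sqrt{2\mu_kt}+o(1)\), and \(\alpha\sim\Gamma_ke^{-\sqrt{2\mu_kt}}\).
\end{proof}

\subsection{The Fast Modes}

In the rest of this section, \(\nu>0\).  Put \(\Psi(t)=\sum_{\ld_m=\nu}M_m(t)\,\psi_m\).

\begin{lem} \label{lem:fast-rough}
    We have \(\nu\in\Sigma\).  For large \(t\), \(\|\Psi\|\asymp\ep\) and \(t^{-C}\leq e^{\nu t}\ep\leq t^C\).
\end{lem}

\begin{proof}
By Theorem~\ref{thm:frequency}, \(\ep^2\asymp I\), and \(\frac{\dd}{\dd t}\log\sqrt I\to-\nu\).  Integrating the first equation of \eqref{eqn:slow-ODE} from infinity gives \(|\bfM|\leq C\ep\).  The second then gives \(|\bfy|\leq C\ep/t\).  By \eqref{eqn:I-expansion}, \(\|u-\bar u\|^2\sim2I\).

Fix \(m\) with \(\ld_m\neq\nu\).  Integrate \eqref{eqn:fast-ODE} forward if \(\ld_m>\nu\), and from infinity if \(\ld_m<\nu\).  In both cases \(M_m=o(\ep)\), and so \(\ip{u-\bar u}{\psi_m}=o(\ep)\).  By Lemma~\ref{lem:spectrum}(i), the modes with \(\ld_m>\Lambda\) contribute at most \(C\ep^2/\Lambda\) to \(\|u-\bar u\|^2\).  Therefore \(\nu\in\Sigma\) and \(\|\Psi\|^2\sim2I\).  Now \eqref{eqn:fast-ODE} gives \(\dot\Psi=-\nu\Psi+O(\|\Psi\|/t)\), and the polynomial bounds follow.
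\end{proof}

We write \(f=\CO[\gm]\) if \(f=O(t^{\gm+\sigma}e^{-\nu t})\) for every \(\sigma>0\).  By Lemma~\ref{lem:fast-rough}, there is a least \(\gm_0\in\BR\) with \(\ep=\CO[\gm_0]\), and \(\ep^{3/2}=O(e^{-5\nu t/4})\).  For \(g\in H^1(J_j)\), let
\[ |g|_j=|g(a_j)|+|g(a_{j+1})|+\Bigl(\int_{J_j}\phi_0\,(g-\bar g)^2\,\dd x\Bigr)^{\frac12} ~. \]
Let \(\Pi g=\ip{g}{\psi_m}\psi_m\) if \(J_j\) has an eigenfunction \(\psi_m\) with \(\ld_m=\nu\), and \(\Pi g=0\) otherwise.

The next two lemmas say that crossing an interval costs no power of \(t\), while crossing a node costs one.

\begin{lem} \label{lem:interval}
    Let \(\chi\in H^1(J_j)\) be a solution of \(-\chi''=\nu\phi_0\chi\), possibly zero, and let \(z=u-t^{\gm+1}e^{-\nu t}\chi\) on \(J_j\).  If \(z(a_j)\) and \(z(a_{j+1})\) are \(\CO[\gm]\), then \(|z-\Pi z|_j=\CO[\gm]\).
\end{lem}

\begin{proof}
Consider only the \(\psi_m\) supported in \(J_j\), and put \(s_m=|\psi_m'(a_j^+)|+|\psi_m'(a_{j+1}^-)|\).  Fix \(\sigma>0\), and let \(F=t^{\gm+\sigma}e^{-\nu t}\).  By \eqref{eqn:parts},
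\[ (\ld_m-\nu)\ip{\chi}{\psi_m}=\chi(a_j)\psi_m'(a_j^+)-\chi(a_{j+1})\psi_m'(a_{j+1}^-) ~. \]
For \(\ld_m\neq\nu\), let \(Z_m=M_m-t^{\gm+1}e^{-\nu t}\ip{\chi}{\psi_m}\).  By \eqref{eqn:fast-ODE},
\begin{align*}
    \dot Z_m+\ld_mZ_m &= z(a_j)\psi_m'(a_j^+)-z(a_{j+1})\psi_m'(a_{j+1}^-)-(\gm+1)t^\gm e^{-\nu t}\ip{\chi}{\psi_m}+O(\ld_m^2\ep^{\frac32}) \\
    &= O\bigl(s_mF+\ld_m^2e^{-5\nu t/4}\bigr) ~.
\end{align*}
Integrate from \(t/2\) if \(\ld_m>\nu\), and from infinity if \(\ld_m<\nu\).  Since \(|\ld_m-\nu|\geq c\ld_m\), we get
\[ |\ip{z}{\psi_m}|\leq Cs_m\ld_m^{-1}F+C\ld_m^2e^{-(\nu+c)t} ~, \]
uniformly in \(m\).  By \eqref{eqn:parts}, \(|\ip{\bar z}{\psi_m}|\leq Cs_m\ld_m^{-1}F\) for every \(m\), including the case \(\ld_m=\nu\).

Now expand \(z-\Pi z-\bar z\) in eigenfunctions, and fix a large \(q\).  By Lemma~\ref{lem:spectrum}(ii), the modes with \(\ld_m\leq t^q\) contribute at most \(CF^2\log t\) to the squared norm.  By Lemma~\ref{lem:spectrum}(i), the others contribute at most \(t^{-q}\int_{J_j}(z')^2\).  This is \(O(F^2)\) if \(q\) is large enough.
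\end{proof}

\begin{lem} \label{lem:node}
    Let \(a_i\) be a node.
    \begin{enumerate}
        \item[(i)] Suppose that \(z(\,\cdot\,,t)\in H^1(J_{i-1}\cup J_i)\) and \(\|z'\|_{L^2}=O(t^Ce^{-\nu t})\).  If \(|z|_{i-1}+|z|_i=\CO[\gm]\), then \(\FP(zh_i)=\CO[\gm]\).
        \item[(ii)] If \(|u|_{i-1}+|u|_i=\CO[\gm+1]\), then \(y_i=\CO[\gm]\), and
        \begin{align} \label{eqn:node}
            \nu t\,y_i=-\FP(uh_i)+\int_t^\infty(\sK\bfy)_i\,\dd s+\CO[\gm] ~.
        \end{align}
    \end{enumerate}
\end{lem}

\begin{proof}
(i) The term \(\FP(\bar zh_i)\) is bounded by the values of \(z\) at the three poles.  For the remainder, split the integral at \(d=\rho\):
\[ \int\phi_0\,|z-\bar z|\,h_i\leq C\bigl(\log\tfrac1\rho\bigr)^{\frac12}\bigl(|z|_{i-1}+|z|_i\bigr)+C\rho^{\frac12}\|z'\|_{L^2} ~. \]
Take \(\rho=t^{-q}\) with \(q\) large.

(ii) By \eqref{eqn:M-expansion} and \eqref{eqn:slow-ODE},
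\[ y_i\Bigl(1+\log\frac2{|y_i|}\Bigr)=-\FP(uh_i)+\int_t^\infty(\sK\bfy)_i\,\dd s+O(e^{-5\nu t/4}) ~. \]
The right side is \(\CO[\gm+1]\) by (i), and \(\log\frac1{|y_i|}\geq\frac{\nu t}2\).  So \(y_i=\CO[\gm]\).  Since \(|s\log|s||\) is bounded on \([-1,1]\), it follows that \(y_i\log|e^{\nu t}y_i|=\CO[\gm]\).  Hence the left side is \(\nu ty_i+\CO[\gm]\).
\end{proof}

\begin{prop} \label{prop:fast}
    If \(\nu>0\), there is an eigenvector \(\psi\in V_\nu\) of \(B_\nu\), with eigenvalue \(\beta\), such that \(t^\beta e^{\nu t}u\to\psi\) uniformly.  Moreover \(\ep\asymp t^{-\beta}e^{-\nu t}\), and
    \begin{align} \label{eqn:first-neck}
        t^{\beta+1}e^{\nu t}\,y_i\to-\nu^{-2}[\psi']_i \qquad\text{at every node.}
    \end{align}
\end{prop}

\begin{proof}
Since \(|u|_j\leq C\ep\), Lemma~\ref{lem:node}(ii) gives \(\bfy=\CO[\gm_0-1]\).  Lemma~\ref{lem:interval} with \(\chi=0\) then gives \(|u-\Psi|_j=\CO[\gm_0-1]\) for all \(j\).  By Lemma~\ref{lem:node}(i) and \eqref{eqn:affine}, \(\FP(uh_i)=\nu^{-1}[\Psi']_i+\CO[\gm_0-1]\).  So \eqref{eqn:node} reads
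\begin{align} \label{eqn:y-Psi}
    y_i=-\frac{[\Psi']_i}{\nu^2t}+\CO[\gm_0-2] ~.
\end{align}
Inserting this in \eqref{eqn:fast-ODE} gives
\[ \dot\Psi=-\nu\Psi-\frac1tB_\nu\Psi+\CO[\gm_0-2] ~. \]

Let \(\Psi_b\) be the component of \(\Psi\) in the eigenspace of \(B_\nu\) with eigenvalue \(b\).  Then \(\frac{\dd}{\dd t}(t^be^{\nu t}\Psi_b)=O(t^{b+\gm_0-2+\sigma})\) for every \(\sigma>0\).  Integrate from infinity if \(b+\gm_0<1\), and forward otherwise.  This gives
\begin{align} \label{eqn:Psi}
    \Psi_b=t^{-b}e^{-\nu t}\psi_{(b)}+\CO[\gm_0-1]
\end{align}
for a constant vector \(\psi_{(b)}\), which is zero in the second case.  Recall that \(\|\Psi\|\asymp\ep\) and that \(\gm_0\) is minimal.  So some \(\psi_{(b)}\) is nonzero, and the least such \(b\) is \(\beta=-\gm_0\).

With \(\psi=\psi_{(\beta)}\), we obtain \(t^\beta e^{\nu t}\Psi\to\psi\) and \(\ep\asymp t^{-\beta}e^{-\nu t}\).  Hence \(t^\beta e^{\nu t}u\to\psi\) in \(L^2\), and uniformly by the Lipschitz bound.  Finally, \eqref{eqn:y-Psi} gives \eqref{eqn:first-neck}.
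\end{proof}

\subsection{The Necks of a Fast Mode}

If \(\psi\) lives on one sphere, then \eqref{eqn:first-neck} determines only the necks on that sphere.  Each further neck is smaller by one power of \(t\).

\begin{prop} \label{prop:cascade}
    Suppose in addition that \(\dim V_\nu=1\), and let \(J_{j_0}\) be the support of \(\psi\).  Put \(q_i=i-j_0\) for \(i>j_0\), and \(q_i=j_0+1-i\) for \(i\leq j_0\).  Then at every node there is a constant \(b_i\neq0\) with
    \begin{align} \label{eqn:cascade}
        y_i=b_i\,t^{-\beta-q_i}e^{-\nu t}+\CO[-\beta-q_i-1] ~.
    \end{align}
\end{prop}

\begin{proof}
{\it Step 1: upper bounds}.  We claim that \(|u|_j=\CO[-\beta-\min\{q,|j-j_0|\}]\) for all \(j\) and all integers \(q\geq0\).  This is true for \(q=0\).  Suppose that it holds for \(q\), and let \(j\neq j_0\).  By Lemma~\ref{lem:node}(ii), the values of \(u\) at both ends of \(J_j\) are \(\CO[-\beta-\min\{q+1,|j-j_0|\}]\).  Since \(\Pi=0\) on \(J_j\), Lemma~\ref{lem:interval} with \(\chi=0\) gives the claim for \(q+1\).  Hence \(|u|_j=\CO[-\beta-|j-j_0|]\).

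{\it Step 2: leading terms}.  By symmetry we treat only \(i>j_0\).  For \(i=j_0+1\), \eqref{eqn:cascade} follows from \eqref{eqn:y-Psi} and \eqref{eqn:Psi}.  Here \(b_i=\nu^{-2}\psi'(a_i^-)\), which is nonzero by Lemma~\ref{lem:spectrum}(iii).

Suppose that \eqref{eqn:cascade} holds for some \(i\) with \(j_0<i\leq n-2\), and put \(\gm=-\beta-q_i-1\).  By Step~1, \(|u|_i=\CO[\gm+1]\) and \(|u|_{i+1}=\CO[\gm]\).  Since \(\nu\) is not an eigenvalue of \(J_i\), the Fredholm alternative gives \(\chi\in H^1(J_i)\) with
\[ -\chi''=\nu\phi_0\chi ~,\qquad \chi(a_i)=b_i ~,\qquad \chi(a_{i+1})=0 ~. \]
By Lemma~\ref{lem:interval}, \(|u-t^{\gm+1}e^{-\nu t}\chi|_i=\CO[\gm]\).  Integration by parts gives
\[ \nu\int_{J_i}\phi_0\,\chi\,h_{i+1}\,\dd x=-\frac{b_i}{l_i}-\chi'(a_{i+1}) ~. \]
Lemma~\ref{lem:node}(i), with \(\chi\) extended by zero to \(J_{i+1}\), and the formula for \(\sK\) now yield
\begin{align*}
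    -\FP(uh_{i+1}) &= \frac1\nu\Bigl(\frac{b_i}{l_i}+\chi'(a_{i+1})\Bigr)t^{\gm+1}e^{-\nu t}+\CO[\gm] ~, \\
    \int_t^\infty(\sK\bfy)_{i+1}\,\dd s &= -\frac{b_i}{\nu l_i}\,t^{\gm+1}e^{-\nu t}+\CO[\gm] ~.
\end{align*}
By \eqref{eqn:node}, \eqref{eqn:cascade} holds for \(i+1\) with \(b_{i+1}=\nu^{-2}\chi'(a_{i+1})\).  This is nonzero by Lemma~\ref{lem:spectrum}(iii).
\end{proof}

\section{Proof of the Main Results} \label{sec:main}

\begin{thm} \label{thm:main}
    Let \(\{L_t\}_{t\geq0}\) be a flow of circle-invariant Lagrangian spheres that stays in a compact subset of \(\CU\), and suppose that \(J\) contains \(n\geq3\) poles.  Then \(L_t\) converges to the chain, smoothly away from \(p_2,\ldots,p_{n-1}\).  A Lawlor neck forms at each of these points, and \eqref{eqn:A-neck} holds.  Exactly one of the following occurs.
    \begin{enumerate}
        \item[(a)] For some \(k\), \(e^{\sqrt{2\mu_kt}}\,u\to\pm\Gamma_kw_k\) uniformly.  If \(w_k\) vanishes at no node, then
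        \begin{align}
            \max|A| &\sim \Bigl(\frac{2}{\Gamma_k\min_i|w_k(a_i)|}\Bigr)^{\frac12}e^{\sqrt{\mu_kt/2}} ~, \label{eqn:A-slow} \\
            \max|H| &\sim \Bigl(\frac{\mu_k\Gamma_k\max_i|w_k(a_i)|}{4t}\Bigr)^{\frac12}e^{-\sqrt{\mu_kt/2}} ~. \label{eqn:H-slow}
        \end{align}
        \item[(b)] For some \(\nu\in\Sigma\) and some eigenvector \(\psi\) of \(B_\nu\), with eigenvalue \(\beta\), \(t^\beta e^{\nu t}u\to\psi\) uniformly.  If \(\dim V_\nu=1\), let \(J_j\) be the support of \(\psi\) and put \(q=\max\{j-1,n-1-j\}\).  Then, for some \(c>0\),
        \begin{align} \label{eqn:A-fast}
            \max|A|\sim c\,t^{\frac{q+\beta}2}e^{\nu t/2} ~,\qquad \max|H|=O\bigl(t^{\frac{q-\beta}2}e^{-\nu t/2}\bigr) ~.
        \end{align}
    \end{enumerate}
\end{thm}

\begin{proof}
{\it Step 1: all assertions except \eqref{eqn:H-slow}}.  By Proposition~\ref{prop:graphical}, \(u\) is a classical solution after a time translation.  It is nontrivial because \(y_2\neq0\).  Theorem~\ref{thm:frequency} and Propositions~\ref{prop:slow} and~\ref{prop:fast} give the dichotomy.  Proposition~\ref{prop:necks} gives the necks and \eqref{eqn:A-slow}.  Together with Proposition~\ref{prop:cascade}, it also gives \eqref{eqn:A-fast}, since \(r\geq c\min_i|y_i|\) and \(\max_iq_i=q\).

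{\it Step 2: a H\"older bound for the velocity}.  Suppose that (a) holds and that \(w_k\) vanishes at no node.  Put \(\alpha=e^{-\sqrt{2\mu_kt}}\), \(v=u_t\) and \(\sigma=(1+(u')^2)^{-1}\).  Then \(\ep\asymp|y_i|\asymp\alpha\), and \(\phi\asymp(|x-a_i|+\alpha)^{-1}\) near each node.  By \eqref{eqn:scaled}, \(|v|\leq C\alpha\), \(|v'|\leq C\) and \(|\sigma_t|\leq C\).  Near the endpoints, \(\phi|v|\leq C\alpha\).  Since \(|\pl_y\phi|\leq C\phi^2\), these bounds give
\[ \int|\pl_y\phi|\,|v|^3+\int\phi^{-1}(\pl_y\phi)^2v^4\leq C\alpha^2 ~. \]
Differentiating \eqref{eqn:graph} in time gives \(\phi v_t+(\pl_y\phi)v^2=(\sigma v')'\).  For \(e_1=\int\phi v^2\) and \(e_2=\int\sigma(v')^2\), we compute
\begin{align*}
    \dot e_1 &= -2e_2-\int(\pl_y\phi)v^3 \leq -2e_2+C\alpha^2 ~, \\
    \dot e_2 &= \int\sigma_t(v')^2-2\int\phi v_t^2-2\int(\pl_y\phi)v^2v_t \leq Ce_2+C\alpha^2 ~.
\end{align*}
Since \(e_1=-\dot E\) and \(E\leq C\alpha^2\), there is a time in \([t-3,t-2]\) at which \(e_1\leq C\alpha^2\).  The first inequality then gives \(\int_{t-2}^te_2\leq C\alpha^2\), and the second gives \(e_2(t)\leq C\alpha^2\).  Therefore
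\begin{align} \label{eqn:holder}
    |v(x,t)-v(a_j,t)|\leq C\alpha\,|x-a_j|^{\frac12} \qquad\text{for }1\leq j\leq n ~.
\end{align}

{\it Step 3: proof of \eqref{eqn:H-slow}}.  By \eqref{eqn:slow-ODE}, \(\int\phi vh_i=\dot M_{h_i}=-\mu_ky_i+o(\alpha)\).  Fix a small \(\rho>0\) and split the left side into three parts.

On \(\{d\geq\rho\}\), the functions \(u(x,t+s)/\alpha(t)\) converge to a limit independent of \(s\).  The convergence is smooth by the interior estimates, so \(v=o(\alpha)\) there.  The \(\rho\)-neighborhoods of the poles other than \(a_i\) contribute \(O(\alpha\rho)\), because \(\phi h_i\) is bounded on them.  By \eqref{eqn:holder}, the \(\rho\)-neighborhood of \(a_i\) contributes \((1+o(1))\,v(a_i,t)\log\frac1\alpha+O(\alpha\rho^{1/2})\).

Since \(\rho\) is arbitrary,
\[ v(a_i,t)\sim-\sqrt{\frac{\mu_k}{2t}}\;y_i ~. \]
Finally, \(|H|=(\sigma\phi)^{1/2}|v|\).  By \eqref{eqn:holder},
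\[ \max|H|=(1+o(1))\max_i\frac{|v(a_i,t)|}{\sqrt{2|y_i|}}+O(\alpha) ~, \]
which is \eqref{eqn:H-slow}.
\end{proof}

Theorem~\ref{thm:intro-classification} follows from Proposition~\ref{prop:graphical} and Theorem~\ref{thm:main}, since the convergence is smooth when \(n=2\).

\begin{proof}[Proof of Theorem~\ref{thm:intro-one-sided}]
By Proposition~\ref{prop:immortal}, Theorem~\ref{thm:main} applies and \(u\) has one sign, say \(u\geq0\).

In case (b) we would have \(\psi\geq0\), and \(\psi\not\equiv0\) on some \(J_j\).  At least one endpoint \(a_i\) of \(J_j\) is a node, and \([\psi']_i>0\) by Lemma~\ref{lem:spectrum}(iii).  Then \eqref{eqn:first-neck} makes \(y_i\) negative, a contradiction.

So (a) holds.  For \(k\geq2\), \(w_k\) changes sign, because its vector of nodal values is orthogonal to that of \(w_1\).  Hence \(k=1\).  As \(w_1\) is positive at every node, \eqref{eqn:A-slow} and \eqref{eqn:H-slow} apply.
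\end{proof}

Theorem~\ref{thm:intro-rates}, with \(\sigma(\nu)=\frac12(q+\beta)\), follows from Theorem~\ref{thm:main} and the next result.

\begin{thm} \label{thm:existence}
    If \(w_k\) vanishes at no node, then case \emph{(a)} of Theorem~\ref{thm:main} occurs for this \(k\).  If \(\dim V_\nu=1\), then case \emph{(b)} occurs for this \(\nu\).  In both cases the spheres may be taken to be embedded.
\end{thm}

\begin{proof}
For \(k=1\), apply Theorem~\ref{thm:intro-one-sided} to a small arc of a parabola.  In the other cases, define spaces \(0\neq W\subset V\), with \(W\) of codimension one, as follows.
\begin{itemize}
    \item Slow case: \(W=\operatorname{span}\{w_1,\ldots,w_{k-1}\}\) and \(V=W\oplus\BR w_k\).
    \item Fast case: \(W=\CP\oplus\bigoplus_{\ld<\nu}V_\ld\) and \(V=W\oplus V_\nu\).
\end{itemize}
Fix an inner product on \(V\).  Let \(\CD\) be a closed unit hemisphere of \(V\) whose boundary is the unit sphere of \(W\).  We consider generalized solutions with initial value \(\tau g\), where \(g\in\CD\) and \(\tau>0\) is small.  In this proof, \(o(1)\) refers to \(\tau\to0\), uniformly in the solution and in time.  Say that a solution is \emph{balanced at time \(T\)} if \(M_\chi(T)=0\) for all \(\chi\in W\).

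{\it Step 1: an upper bound for the frequency}.  Let \(\bfy_g\) be the vector of nodal values of \(g\).  Let \(\ld_g\) be the largest eigenvalue occurring in \(g-\bar g\), or zero if \(g=\bar g\).  At \(t=0\), by \eqref{eqn:I-expansion},
\[ 2E\leq\tau^2\bigl(C|\bfy_g|^2+\ld_g\|g-\bar g\|^2\bigr) ~,\qquad 2I\geq\tau^2\bigl(\tfrac12|\bfy_g|^2\log\tfrac1\tau+\|g-\bar g\|^2-o(1)\bigr) ~. \]
Since \(|\bfy_g|^2+\|g-\bar g\|^2\geq c\), we get \(I(0)\geq c\tau^2\) and \(N(0)\leq\ld_g+o(1)\).  By \eqref{eqn:monotone},
\begin{align} \label{eqn:N-upper}
    N(t)\leq\ld_g+o(1)
\end{align}
as long as \(I>0\).  Thus \(\dot I\geq-CI\), and the solution is nontrivial.  Moreover \(\ep^2\leq CI\) for all \(t\geq0\).  For \(t\geq1\) this follows from \eqref{eqn:nash}, and for \(t\leq1\) from \(\ep\leq C\tau\).

{\it Step 2: balanced solutions in the slow case}.  Here \(\ld_g=0\), so Lemma~\ref{lem:slow} applies with \(t_0=0\).  Since \(\ep(0)\leq C|\bfy(0)|\), we get \(\ep\leq C|\bfy|\) for all \(t\geq0\), with a uniform constant.  Also \(\ell\geq\log\frac1\tau-C\).  By \eqref{eqn:cone}, each inequality \(X_j\geq Y_j\) is preserved once it holds.

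By \eqref{eqn:reduced}, \(X_k\geq Y_k\) initially.  If \(g\in\pl\CD\), then also \(X_{k-1}\geq Y_{k-1}\) initially.  Being balanced means \(X_{k-1}=0\), and \(\bfM\neq0\).  So a solution with \(g\in\pl\CD\) is never balanced, and a solution that is balanced at time \(T\) satisfies
\begin{align} \label{eqn:trap-slow}
    X_{k-1}\leq Y_{k-1} ~,\quad X_k\geq Y_k ~,\quad N=o(1) \qquad\text{on }[0,T] ~.
\end{align}

{\it Step 3: balanced solutions in the fast case}.  Suppose that \(u\) is balanced at time \(T\).  At that time \(\bfM=0\), so \(|\bfy|\leq C\ep/\log\frac1\ep\) by \eqref{eqn:slow-ODE}.  By \eqref{eqn:fast-ODE}, \(\ip{u-\bar u}{\psi_m}=o(\ep)\) whenever \(\ld_m<\nu\).  Then \eqref{eqn:I-expansion} and Lemma~\ref{lem:spectrum}(i) give
\[ 2I=\|u-\bar u\|^2+o(\ep^2)\leq\frac{2E}\nu+o(I) ~. \]
So \(N(T)\geq\nu-o(1)\).  If \(g\in\pl\CD\), then \(\ld_g\leq\nu-c\), and this contradicts \eqref{eqn:N-upper}.  Hence such a solution is never balanced.  For any \(g\), \eqref{eqn:monotone} and \eqref{eqn:N-upper} show that a solution that is balanced at time \(T\) satisfies
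\begin{align} \label{eqn:trap-fast}
    |N-\nu|=o(1) \qquad\text{on }[0,T] ~.
\end{align}

{\it Step 4: the degree argument}.  Fix a small \(\tau\) and any \(T>0\).  For \(\dt>0\), let \(u^\dt_g\) be the classical solution with initial value \(\tau g\), and let \(\Phi^\dt\) be the primitive of \(\phi^\dt\) in \(y\) that vanishes at \(y=0\).  Define
\[ F^\dt_t:\CD\to W^* ~,\qquad F^\dt_t(g)(\chi)=\int\Phi^\dt\bigl(x,u^\dt_g(x,t)\bigr)\,\chi ~. \]
This map is continuous in \((g,t)\).  For small \(\dt\), it has no zero on \(\pl\CD\times[0,T]\).  Otherwise, a limit \(\dt\to0\) would be a generalized solution with \(g\in\pl\CD\) that is balanced at some time.

For \(g\in\pl\CD\) we have \(F_0^\dt(g)(g)=\int\Phi^\dt(x,\tau g)\,g>0\).  So \(F_0^\dt\) has nonzero degree on the disk \(\CD\), and by homotopy so does \(F^\dt_T\).  Hence \(F^\dt_T\) has a zero.  Letting \(\dt\to0\) gives a generalized solution that is balanced at time \(T\).

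Now let \(T\to\infty\).  A diagonal subsequence converges to a nontrivial generalized solution \(u\) that satisfies \eqref{eqn:trap-slow} or \eqref{eqn:trap-fast} for all time.

{\it Step 5: smoothness}.  The limit of \(N\) lies in the discrete set \(\{0\}\cup\Sigma\).  For small \(\tau\) it is therefore \(0\) in the slow case and \(\nu\) in the fast case.  In the slow case, \eqref{eqn:trap-slow} forces the index in Proposition~\ref{prop:slow} to be \(k\).

By Proposition~\ref{prop:slow} or Proposition~\ref{prop:cascade}, every \(y_i\) is nonzero for large \(t\).  From then on, \(u\) is smooth on \(J\) by the interior estimates and Lemma~\ref{lem:endpoint}.  Its graph lifts to an immortal mean curvature flow of embedded Lagrangian spheres in the required mode.
\end{proof}

\begin{rmk} \label{rmk:resonant}
    If \(w_k\) vanishes at a node, or if \(\dim V_\nu>1\), a neck may be smaller than every term computed above.  In these cases we do not determine \(\max|A|\) in general, and we do not prove that \(H\to0\).  The profile of \(u\) and \eqref{eqn:A-neck} still give a lower bound.  In particular, every flow in Theorem~\ref{thm:main} satisfies \(\liminf e^{-\sqrt{\mu_1t/2}}\max|A|\geq c_A\).  So the rate in Theorem~\ref{thm:intro-one-sided} is the slowest possible, for every chain.
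\end{rmk}

The smooth part of \(\phi\) affects the slow modes only through \(\Gamma_k\), which is elementary to compute.  Take \(\phi=\mass+\sum_j\frac1{2|\,\cdot\,-a_j|}\) with poles \(-1,0,1\).  Then \(\mu_1=2\) and \(w_1=1-|x|\), and
\[ \FP(w_1^2)=\frac{2\mass}3-\frac32+(4\log2-2) ~,\qquad \Gamma_1=32\,e^{\frac{2\mass}3-\frac72} ~. \]

\begin{cor}
    In this ALE \((\mass=0)\) or ALF \((\mass>0)\) space, consider any almost calibrated circle-invariant Lagrangian sphere whose curve joins the two outer poles within \(\{y\geq0\}\).  Its flow is immortal, and
    \[ \max|A|\sim\frac14\,e^{\frac74-\frac\mass3}\,e^{\sqrt t} ~,\qquad \max|H|\sim4\,e^{\frac\mass3-\frac74}\,t^{-\frac12}e^{-\sqrt t} ~. \]
\end{cor}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

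\bibitem{HKKP} F.~Haiden, L.~Katzarkov, M.~Kontsevich, and P.~Pandit, \emph{Iterated logarithms and gradient flows}, arXiv:1802.04123.

\bibitem{Huisken} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{Joyce} D.~Joyce, \emph{Conjectures on Bridgeland stability for Fukaya categories of Calabi--Yau manifolds, special Lagrangians, and Lagrangian mean curvature flow}, EMS Surv. Math. Sci. \textbf{2} (2015), 1--62.

\bibitem{KS} N.~I.~Kavallaris and P.~Souplet, \emph{Grow-up rate and refined asymptotics for a two-dimensional Patlak--Keller--Segel model in a disk}, arXiv:0804.4549.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr., vol.~23, Amer. Math. Soc., 1968.

\bibitem{LW} B.~Lambert and A.~Wood, \emph{Singularities of cohomogeneity-one Lagrangian mean curvature flow}, arXiv:2612.39686.

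\bibitem{LT} P.-H.~Lee and C.-J.~Tsai, \emph{Infinite-time singularities with vanishing mean curvature for Lagrangian mean curvature flow in Gibbons--Hawking spaces}, arXiv:2606.28767.

\bibitem{LO1} J.~D.~Lotay and G.~Oliveira, \emph{Special Lagrangians, Lagrangian mean curvature flow and the Gibbons--Hawking ansatz}, J. Differential Geom. \textbf{126} (2024), 1121--1184.

\bibitem{LO2} J.~D.~Lotay and G.~Oliveira, \emph{Neck pinch singularities and Joyce conjectures in Lagrangian mean curvature flow with circle symmetry}, J. Eur. Math. Soc. (2025), arXiv:2305.05744.

\bibitem{LO3} J.~D.~Lotay and G.~Oliveira, \emph{The mean curvature blows up at nondegenerate neck pinch singularities of Lagrangian mean curvature flow}, arXiv:2609.31343.

\bibitem{MZ} F.~Merle and H.~Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. \textbf{51} (1998), 139--196.

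\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Neves} A.~Neves, \emph{Singularities of Lagrangian mean curvature flow: zero-Maslov class case}, Invent. Math. \textbf{168} (2007), 449--484.

\bibitem{SS} M.~Stolarski and W.-B.~Su, \emph{Existence of Lagrangian mean curvature flow singularities with bounded mean curvature}, arXiv:2611.06248.

\bibitem{STW} W.-B.~Su, C.-J.~Tsai, and A.~Wood, \emph{Infinite-time singularities of the Lagrangian mean curvature flow}, arXiv:2401.02228.

\bibitem{TY} R.~P.~Thomas and S.-T.~Yau, \emph{Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. \textbf{10} (2002), 1075--1113.

\bibitem{Vel} J.~J.~L.~Vel\'azquez, \emph{Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 595--628.

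\end{thebibliography}

\end{document}
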